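# A short entropy proof of the forbidden intersection theorem for codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash, Lifshitz, Long and Minzer proved that for $m\ge3$ and $n\ge n_0(t)$, the largest codes in $[m]^n$ with no two words agreeing in exactly $t-1$ coordinates are the Ahlswede–Khachatrian balls. We give a short proof of this theorem, including the equality case and with $n_0$ independent of $m$. One entropy argument, valid for all $m\ge 3$, reduces the problem to $t$-intersecting codes. No hypercontractivity, invariance principle, regularity lemma or spread lemma is used.

## 1. Introduction

For $x,y\in[m]^n$ let $\operatorname{agr}(x,y)=|\{i:x_i=y_i\}|$. A code $F\subseteq[m]^n$ is *$t$-intersecting* if $\operatorname{agr}(x,y)\ge t$ for all $x,y\in F$. It is *$(t-1)$-avoiding* if $\operatorname{agr}(x,y)\ne t-1$ for all $x,y\in F$. Its density is $\mu(F)=|F|/m^n$. A *ball* is a code obtained from
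$$S_{t,r}=\{x\in[m]^n: x_i=1\text{ for at least }t+r\text{ indices }i\le t+2r\}$$
by an isomorphism, that is, by permuting the coordinates and the letters in each coordinate. Balls are $t$-intersecting. Put
$$\alpha=\max\{\mu(S_{t,r}):0\le r\le (t-1)/(m-2)\}.$$

**Theorem A** (Ahlswede–Khachatrian [2]; see also Frankl–Tokushige [6]). *Let $m\ge3$ and $n\ge3t$. Every $t$-intersecting code in $[m]^n$ has density at most $\alpha$. Equality holds only if it is isomorphic to $S_{t,r}$ for some $r\le(t-1)/(m-2)$.*

In particular $\alpha m^n=\max_{r\ge0}|S_{t,r}|$. We call the balls of density $\alpha$ *optimal*. Our aim is to prove the following extension of Theorem A.

**Theorem 1** (Keevash–Lifshitz–Long–Minzer [9, Theorem 1.1]). *For every $t\ge1$ there is $n_0$ such that, for all $m\ge3$ and $n\ge n_0$, every $(t-1)$-avoiding code $F\subseteq[m]^n$ has $\mu(F)\le\alpha$, with equality only if $F$ is a ball.*

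### Previous work

To my knowledge, the only previous proof of the full theorem is the one in [9]. It has three separate parts.

* For bounded $m$, it uses a regularity lemma, Mossel's invariance principle, and the stability theorem of Ellis, Keller and Lifshitz [4].
* For $m$ large but at most exponential in $n$, it uses a second regularity lemma, global hypercontractivity and random gluings.
* For larger $m$, it uses iterated shadows of codes with forbidden configurations.

Later work concerns large alphabets. Kupavskii and Zakharov [10] used spread approximations to describe large avoiding codes when, among other conditions, $m\ge C\log n$ and $n\ge Ct^2\log m$. Iarovikova, Noskov, Sokolov and Terekhov [7] proved the conclusion of Theorem 1 when both $m$ and $n$ exceed certain polynomials in $t$. They combine spread approximations with global hypercontractivity and treat two ranges of $m$ separately. The theorem fails for $m=2$; see Jiang and Yang [8].

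### What is new

The contribution of this paper is the proof. Its main new ingredient is Lemma 5. Roughly, it says that for any code of density at least $m^{-O(1)}$, there is a scale at which typical sections are so rich that any two of them contain words that disagree everywhere. This gives the bound $(1+o(1))\alpha$ at once, uniformly in $m$ (Proposition 6). The exact result follows from a local argument (Section 4) and shifting (Section 5).

Apart from textbook facts on entropy and shifting, the only result we quote is Theorem A. The proof in [9] also rests on that theorem, through the stronger stability result of [4]. We prove the stability statement we need.

The proof gives $n_0\le\exp\exp(O(t^2))$. It does not recover the polynomial bound of [7] for large alphabets. The junta approximation theorem of [9] is bypassed rather than reproved.

### Sources of ideas

Finding disjoint sets through a random bipartition is standard in work on sunflowers [3, 10], and is related to the gluings of [9]. Lemma 3 adapts an entropy inequality of Samorodnitsky [12]; see also Polyanskiy and Wu [11]. The outline "approximate result, stability, local argument" follows [4, 9]. Section 5 streamlines three known devices: generating sets [1, 5], shifting to a family that depends on few coordinates [4], and undoing compressions [9].

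### Notation

Throughout, $m\ge3$ and $n$ is large in terms of $t$. We write $\mu$ for the density in any space $[m]^S$. For $S\subseteq[n]$ and $z\in[m]^S$, the *projection* and the *section* of $F$ are
$$F_S=\{x_S:x\in F\},\qquad F(z)=\{x_{S^c}:x\in F,\ x_S=z\}.$$
Projecting does not decrease density. The *cylinder* over $Y\subseteq[m]^S$ is $\{x\in[m]^n:x_S\in Y\}$. Passing to the cylinder shows that every $t$-intersecting $Y\subseteq[m]^S$ has density at most $\alpha$. Two codes are *cross-intersecting* if every word of one agrees somewhere with every word of the other.

Note that $\alpha\ge m^{-t}$, with equality if $m>t+1$. Finally, put
$$\lambda=\frac{\ln m}{20},\qquad \theta=\frac1{1+\lambda}<\frac{20}{21}.$$

## 2. Random boxes

A *random half* $W\subseteq[m]$ is chosen by picking its size to be $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$ with equal probability, and then picking a uniform subset of that size. Let $\omega$ be its law. For $A\subseteq[m]^k$ and independent random halves $W_1,\dots,W_k$, define
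$$\Phi(A)=\Pr\big[A\cap(W_1\times\dots\times W_k)\ne\emptyset\big].$$
The boxes $\prod W_i$ and $\prod([m]\setminus W_i)$ have the same law, and a word of the first disagrees everywhere with a word of the second. Hence
$$\Phi(A)+\Phi(A')\le1\quad\text{whenever }A,A'\text{ are cross-intersecting.}\tag{1}$$
We will bound $\Phi$ from below, starting with an inequality for one coordinate.

**Lemma 2.** *Let $f:[m]\to[0,\infty)$ have average $1$, and let $\bar f(W)$ be its average on $W$. Then*
$$\mathbb E_{W\sim\omega}\,\bar f(W)\ln \bar f(W)\le\theta\;\mathbb E_{a\in[m]}\,f(a)\ln f(a).$$

*Proof.* Choose $W\sim\omega$ and then a uniform $a\in W$, so that $a$ is uniform in $[m]$. Put $u=f(a)$ and $v=\bar f(W)=\mathbb E[u\mid W]$. Then $u\le mv$ and $v\le m/|W|\le3$. The variance formula for sampling without replacement gives
$$\operatorname{Var}v=\frac{\operatorname{Var}u}{m-1}\;\mathbb E\,\frac{m-|W|}{|W|}\le\frac54\cdot\frac{\operatorname{Var}u}{m-1}.$$
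Since $m\ge3$, it follows that
$$\mathbb E(u-v)^2=\operatorname{Var}u-\operatorname{Var}v\ge\tfrac3{10}(m-1)\operatorname{Var}v.$$

Let $\psi(s)=s\ln s-s+1$. By Taylor's formula, $\psi(s)/(s-1)^2=\int_0^1\frac{1-y}{1+y(s-1)}\,dy$, which decreases in $s$. The standard inequality $\ln m\ge2(m-1)/(m+1)$ says that $\psi(m)\ge\frac12(m-1)\ln m$. So $\psi(s)\ge\frac{\ln m}{2(m-1)}(s-1)^2$ for $0\le s\le m$. Reading terms with $v=0$ as zero, we obtain
$$\mathbb E\,u\ln u-\mathbb E\,v\ln v=\mathbb E\,v\,\psi(u/v)\ge\frac{\ln m}{2(m-1)}\,\mathbb E\,\frac{(u-v)^2}{v}\ge\lambda\operatorname{Var}v\ge\lambda\,\mathbb E\,v\ln v.$$
The last step uses $v\ln v\le v^2-v$ and $\mathbb Ev=1$. ∎

For a random word $X$, let $D(X_S)=|S|\ln m-\mathbb H(X_S)$, where $\mathbb H$ is entropy. This is the relative entropy of $X_S$ with respect to the uniform measure. It is nondecreasing in $S$.

**Lemma 3.** *Let $X$ be a random word of $A\subseteq[m]^k$. Let $Q\subseteq[k]$ contain each coordinate independently with probability $\theta$. Then*
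$$\ln(1/\Phi(A))\le\mathbb E_Q\,D(X_Q).$$

*Proof.* Given $X$, choose sets $V_1,\dots,V_k$ independently, where $V_i$ equals each $W\ni X_i$ with probability $\omega(W)\,m/|W|$. These probabilities sum to $1$ by symmetry. If $X_i$ has density $f$ with respect to the uniform measure, then $V_i$ has density $\bar f$ with respect to $\omega$.

Extend $D$ to tuples of variables $X_j$ and $V_j$ with distinct indices, as relative entropy with respect to the corresponding product of uniform measures and copies of $\omega$. Let $Z$ be such a tuple that does not involve the index $i$. Given $X_i$, the set $V_i$ is independent of $Z$. We may therefore apply Lemma 2 conditionally on each value of $Z$. By the chain rule, this gives $D(V_i,Z)-D(Z)\le\theta\,(D(X_i,Z)-D(Z))$, that is,
$$D(V_i,Z)\le\theta D(X_i,Z)+(1-\theta)D(Z).$$
Applying this for $i=1,\dots,k$ in turn gives $D(V_1,\dots,V_k)\le\mathbb E_QD(X_Q)$.

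The box $\prod V_i$ contains $X$, so it always meets $A$. Thus $(V_1,\dots,V_k)$ is supported on a set of $\omega^{\otimes k}$-measure $\Phi(A)$. By Jensen's inequality, $D(V_1,\dots,V_k)\ge\ln(1/\Phi(A))$. ∎

**Corollary 4.** *If $A,A'\subseteq[m]^k$ are cross-intersecting, then $\mu(A)^\theta+\mu(A')^\theta\le1$.*

*Proof.* By (1), it suffices to show that $\Phi(A)\ge\mu(A)^\theta$ for nonempty $A$. Let $X$ be uniform on $A$. Since conditioning reduces entropy,
$$D(X_Q)\le\sum_{i\in Q}\big(\ln m-\mathbb H(X_i\mid X_1,\dots,X_{i-1})\big).$$
Hence $\mathbb E_QD(X_Q)\le\theta D(X)=\theta\ln(1/\mu(A))$, and Lemma 3 applies. ∎

## 3. From avoiding to intersecting

Call a code $A$ *rich* if $\Phi(A)>1/2$. By (1), two rich codes on the same coordinates contain a pair of words, one from each, that disagree everywhere.

**Lemma 5.** *Let $X$ be uniform on a nonempty code $F\subseteq[m]^n$. Let $b_k$ be the probability that $F(X_{R^c})\subseteq[m]^R$ is not rich, where $R$ is an independent uniform $k$-subset of $[n]$. Then*
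$$\sum_{k=1}^n\frac{b_k}{k}\le30\log_m\frac1{\mu(F)}.$$

*Proof.* Let $D_k$ be the average of $D(X_{R^c})$ over all $k$-sets $R$, and let $d_j=D_{j-1}-D_j\ge0$. Then $\sum_{j=1}^nd_j=\ln(1/\mu(F))$.

Given $R$ and $X_{R^c}$, the word $X_R$ is uniform on $F(X_{R^c})$. Apply Lemma 3 to it, with $Q\subseteq R$, and average. By the chain rule,
$$b_k\ln2\le\mathbb E_{R,Q}\big[D(X_{R^c\cup Q})-D(X_{R^c})\big].$$
Consider independent trials with success probability $1-\theta$, and let $M_k$ be the number of successes among the first $k$. The size of $R\setminus Q$ has the law of $M_k$, and given its size this set is uniform. Therefore
$$b_k\ln2\le\mathbb E\,D_{M_k}-D_k=\sum_{j\le k}d_j\Pr[M_k<j].$$
The sum $\sum_{k\ge j}\Pr[M_k<j]$ is the expected number of failures before the $j$th success, which is $j\theta/(1-\theta)=j/\lambda$. Hence
$$\ln2\sum_{k=1}^n\frac{b_k}k\le\sum_{j=1}^n\frac{d_j}j\sum_{k\ge j}\Pr[M_k<j]=\frac{\ln(1/\mu(F))}{\lambda}=20\log_m\frac1{\mu(F)}.$$
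As $20/\ln2<30$, we are done. ∎

The harmonic series diverges, so there must be $t$ consecutive scales at which almost all sections are rich. This lets us choose the number of agreements between two words.

**Proposition 6.** *Let $0<\gamma<1$ and $n\ge n_1(t,\gamma)$. Let $F\subseteq[m]^n$ be $(t-1)$-avoiding with $\mu(F)\ge m^{-3t}$. Then there are $G\subseteq F$ and $P\subseteq[n]$ with*
$$\mu(G)\ge(1-\gamma)\mu(F),\qquad|P|\ge5t,\qquad\mu(G_{P^c})\le\alpha.$$

*Proof.* By Lemma 5, $\sum b_k/k\le90t$. So there is an integer $i$ with $5\le i\le n/t-1$ and $b_{it}+\dots+b_{it+t-1}\le\gamma$. Indeed, otherwise $\sum b_k/k\ge\frac\gamma t\sum_i\frac1{i+1}$, which exceeds $90t$ for a suitable $n_1=\exp(O(t^2/\gamma))$.

Average over all chains $R_0\subset\dots\subset R_{t-1}$ with $|R_j|=it+j$. We find one for which
$$G=\{x\in F: F(x_{R_j^c})\text{ is rich for all }j=0,\dots,t-1\}$$
has $\mu(G)\ge(1-\gamma)\mu(F)$. Put $P=R_0$ and $R=R_{t-1}$.

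Suppose that $x,y\in G$ agree on all of $R\setminus P$, and in exactly $j\le t-1$ coordinates outside $R$. Since $|R\setminus R_j|=t-1-j$, they agree in exactly $t-1$ coordinates outside $R_j$. The rich sections $F(x_{R_j^c})$ and $F(y_{R_j^c})$ contain words that disagree everywhere. This gives two words of $F$ with agreement exactly $t-1$, a contradiction.

Thus for every $z\in[m]^{R\setminus P}$, the section $G_{P^c}(z)\subseteq[m]^{R^c}$ is $t$-intersecting, and so has density at most $\alpha$. Averaging over $z$ gives $\mu(G_{P^c})\le\alpha$. ∎

Since $\mu(G)\le\mu(G_{P^c})$, we already have $\mu(F)\le\alpha/(1-\gamma)$. It remains to remove the error.

## 4. Codes close to an optimal ball

Let $B$ be an optimal ball. By Theorem A it depends only on a set $J$ of coordinates with $t\le|J|\le3t$. Also $|B_J|\le K:=(t+1)^{3t}$, because $|B_J|=1$ when $m>t+1$. We record two facts.

**(B1)** If $\mu(B\setminus F)=\varepsilon\alpha$, then $\sum_{b\in B_J}\big(1-\mu(F(b))\big)=\varepsilon|B_J|\le K\varepsilon$.

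**(B2)** If $L\supseteq J$ and $u\in[m]^L\setminus B_L$, then $\operatorname{agr}(u,v)<t$ for some $v\in B_L$. Otherwise $B_L\cup\{u\}$ would be $t$-intersecting with density above $\alpha$.

**Lemma 7.** *There is $\varepsilon_0=\varepsilon_0(t)\in(0,1/2)$ such that the following holds for $n\ge n_1(t,1/2)$. If $F$ is $(t-1)$-avoiding, $B$ is an optimal ball and $\mu(B\setminus F)\le\varepsilon_0\alpha$, then*
$$\mu(F\setminus B)\le\tfrac12\,\mu(B\setminus F).$$

*Proof.* Write $\mu(B\setminus F)=\varepsilon\alpha$, and suppose that $\mu(F\setminus B)>\varepsilon\alpha/2$. Let $C=\bigcap_{b\in B_J}F(b)\subseteq[m]^{J^c}$. By (B1), $\mu(C)\ge1-K\varepsilon$.

By (B2) and the pigeonhole principle, there are $s\in\{0,\dots,t-1\}$ and $E\subseteq F\setminus B$ with $\mu(E)>\varepsilon\alpha/(2t)$, such that each $x\in E$ has $\operatorname{agr}(x_J,b)=t-1-s$ for some $b\in B_J$. Since $F$ is $(t-1)$-avoiding,
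$$\text{no word of }E_{J^c}\text{ agrees with a word of }C\text{ in exactly }s\text{ coordinates.}\tag{2}$$

We claim that there are $G\subseteq E$ and $P\subseteq[n]$ with
$$\mu(G)\ge\tfrac12\mu(E),\qquad|P|\ge5t,\qquad\sqrt\varepsilon\,\mu(G_{P^c})\le\sqrt{2t}\,\alpha.\tag{3}$$
If $\mu(E)\ge m^{-3t}$, this follows from Proposition 6 applied to $E$. Otherwise $\varepsilon\alpha/(2t)<m^{-3t}\le\alpha^3$, so $\varepsilon<2t\alpha^2$, and we may take $G=E$ and any $5t$-set $P$.

Choose disjoint $s$-sets $I_1,I_2\subseteq P\setminus J$. Put $\delta=(16tKe^t)^{-20}$, so that $\delta^\lambda\le m^{-t}/(16tK)\le\alpha/(16tK)$.

Fix $I\in\{I_1,I_2\}$. For $z\in[m]^I$ let $q(z)=1-\mu(C(z))$, and call $z$ *heavy* if $q(z)>\delta$. The average of $q$ is at most $K\varepsilon$, so the heavy words have density at most $K\varepsilon/\delta$. By (2), the codes $E_{J^c}(z)$ and $C(z)$ are cross-intersecting. Corollary 4 gives
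$$\mu(E(z))\le\mu(E_{J^c}(z))\le\big(1-\mu(C(z))^\theta\big)^{1/\theta}\le q(z)^{1+\lambda}.$$
So the words $x\in E$ for which $x_I$ is not heavy have density at most $\delta^\lambda K\varepsilon\le\varepsilon\alpha/(16t)$.

Discard these words for both choices of $I$. Every remaining $x\in G$ has $x_{I_1}$ heavy, $x_{I_2}$ heavy, and $x_{P^c}\in G_{P^c}$. These three conditions concern disjoint sets of coordinates. Using (3), we get
$$\frac{\varepsilon\alpha}{4t}<\mu(G)\le\frac{\varepsilon\alpha}{8t}+\Big(\frac{K\varepsilon}\delta\Big)^2\mu(G_{P^c})\le\varepsilon\alpha\Big(\frac1{8t}+\frac{K^2}{\delta^2}\sqrt{2t\varepsilon_0}\Big).$$
This is a contradiction if we define $\varepsilon_0$ by $(K/\delta)^2\sqrt{2t\varepsilon_0}=1/(8t)$. ∎

Call a code $F$ *close* if $\mu(B\setminus F)\le\varepsilon_0\alpha$ for some optimal ball $B$.

## 5. Stability for intersecting codes

**Proposition 8.** *Let $\gamma=\min\{\varepsilon_0/(630K),\,2^{-25t^2}/10\}$ and $n\ge n_1(t,1/2)$. Every $t$-intersecting code $H\subseteq[m]^n$ with $\mu(H)\ge(1-\gamma)\alpha$ is close.*

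Recall that the *shift* $j\to i$ of a set family replaces each member $S$ with $j\in S$ and $i\notin S$ by $S-j+i$, unless that set is already present. Shifts preserve the properties of being $t$-intersecting and of being an up-set. A family is *shifted* if it is fixed by all shifts $j\to i$ with $i<j$.

For $\mathcal A\subseteq2^{[n]}$, let $\widehat{\mathcal A}$ be the code of all words $x$ with $\{i:x_i=1\}\in\mathcal A$, and let $\nu(\mathcal A)=\mu(\widehat{\mathcal A})$. If $\mathcal A$ is $t$-intersecting, then so is $\widehat{\mathcal A}$, and hence $\nu(\mathcal A)\le\alpha$.

*Proof.* **Step 1: shifting.** We transform $H$ in three stages.

(a) For $i\in[n]$ and a letter $a\ne1$, let $\sigma$ exchange the letters $1$ and $a$ in coordinate $i$. Replace each word $x$ with $x_i=a$ by $\sigma x$, unless $\sigma x$ is already present. This is a shift of the sets $\{(k,x_k):k\in[n]\}$, so the code stays $t$-intersecting. Repeat until no such move changes the code.

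(b) The code is now closed under changing letters to $1$. So any two words $x,y$ have $t$ common ones: change $x_i$ to $1$ wherever $x_i=y_i\ne1$, and compare the result with $y$. Hence the code lies in $\widehat{\mathcal A}$ for some $t$-intersecting up-set $\mathcal A$. Enlarge it to $\widehat{\mathcal A}$.

(c) Apply shifts $j\to i$ with $i<j$ until $\mathcal A$ is shifted. On $\widehat{\mathcal A}$, each shift replaces some words $x$ by $\sigma x$, where $\sigma$ exchanges the coordinates $i$ and $j$.

All codes in this sequence are $t$-intersecting, with density between $(1-\gamma)\alpha$ and $\alpha$. We show that the last one is close, and then work backwards.

**Step 2: the last code $\widehat{\mathcal A}$ is close.** Among all $t$-intersecting $\mathcal C\subseteq2^{[n]}$, choose one that maximizes
$$\Psi(\mathcal C)=\nu(\mathcal C)+\tfrac14\nu(\mathcal C\cap\mathcal A).$$
As $\mathcal A$ is shifted, shifts $j\to i$ with $i<j$ do not decrease $\Psi$. So we may take $\mathcal C$ shifted. By maximality it is an up-set. From $\Psi(\mathcal C)\ge\Psi(\mathcal A)\ge\frac54(1-\gamma)\alpha$ and $\nu(\mathcal C)\le\alpha$ we get
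$$\nu(\mathcal C\cap\mathcal A)\ge(1-5\gamma)\alpha.\tag{4}$$

Let $\ell$ be least such that membership in $\mathcal C$ depends only on the intersection with $[\ell]$. We claim that $\ell\le5t$. Suppose not, and consider the nonempty family
$$\mathcal E=\{S\subseteq[\ell-1]:S\notin\mathcal C,\ S+\ell\in\mathcal C\}.$$
Let $S,T\in\mathcal E$ with $|S\cap T|<t$. Then $|S\cap T|=t-1$. Also $S\cup T=[\ell-1]$: if $i<\ell$ lay outside $S\cup T$, then $S+i\in\mathcal C$ would meet $T+\ell$ in only $t-1$ points. In particular $|S|+|T|=2c$, where $c=(\ell+t-2)/2$.

Give each $S\subseteq[\ell-1]$ the weight $w(S)=m^{-|S|}(1-1/m)^{\ell-1-|S|}$. Form $\mathcal E'\subseteq\mathcal E$ from two parts:

* all members of size less than $c$, or all members of size greater than $c$, whichever weigh more;
* the members of size $c$ that omit $i$, where $i\in[\ell-1]$ is chosen to maximize their weight.

By the previous paragraph, $\mathcal E'$ is $t$-intersecting. A set of size $c$ omits a fraction $\frac{\ell-t}{2(\ell-1)}\ge\frac25$ of $[\ell-1]$, so $w(\mathcal E')\ge\frac25w(\mathcal E)$.

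Let $\mathcal C'$ consist of all sets whose intersection with $[\ell-1]$ belongs to $\mathcal C\cup\mathcal E'$. It is $t$-intersecting, because $S\cap T=(S+\ell)\cap T$ for $S\in\mathcal E'$ and $T\subseteq[\ell-1]$. But
$$\Psi(\mathcal C')-\Psi(\mathcal C)\ge\Big(1-\frac1m\Big)w(\mathcal E')-\frac5{4m}\,w(\mathcal E\setminus\mathcal E')\ge\Big(\frac4{15}-\frac14\Big)w(\mathcal E)>0.$$
This contradiction shows that $\ell\le5t$.

It follows that $\nu(\mathcal C)=\alpha$:

* If $m\le2^{5t}$, both numbers are multiples of $m^{-5t}$. By (4) they differ by at most $5\gamma<m^{-5t}$.
* If $m>2^{5t}$, then (4) gives $\nu(\mathcal C)\ge m^{-t}/2>\binom{5t}{t+1}m^{-t-1}$. So the up-set $\mathcal C$ has a member of size at most $t$, and $\nu(\mathcal C)\ge m^{-t}=\alpha$.

By Theorem A, $\widehat{\mathcal C}$ is an optimal ball. By (4), $\widehat{\mathcal A}$ is close.

**Step 3: working backwards.** Let $H,H'$ now denote consecutive codes in the sequence, and suppose that $\mu(B\setminus H')\le\varepsilon_0\alpha$ for an optimal ball $B$. We show that $H$ is close. Lemma 7 gives $(1-\gamma)\alpha\le\mu(H')\le\alpha-\frac12\mu(B\setminus H')$, so
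$$\mu(B\setminus H')\le2\gamma\alpha.\tag{5}$$
For the enlargement (b), this gives $\mu(B\setminus H)\le3\gamma\alpha$, as required.

Consider a move of type (a) or (c), with involution $\sigma$. The codes $H$ and $H'$ have equally many words in any $\sigma$-invariant set, so we may assume that $\sigma B\ne B$. Let $L$ be the union of $J$ and the coordinates on which $\sigma$ acts. For $u\in[m]^L$ put $h(u)=\mu(H(u))$ and $h'(u)=\mu(H'(u))$. With $\eta=5K\gamma$, we have
$$h(u)+h(\sigma u)=h'(u)+h'(\sigma u)\ \text{ for all }u,\qquad h'(u)\ge1-\eta\ \text{ for }u\in B_L.\tag{6}$$
For a move (a), we have $L=J$, and the inequality follows from (5) and (B1). For a move (c), at least a fraction $(2/3)^2$ of the extensions $v$ of $u_J$ to $L$ have no ones in $L\setminus J$. These satisfy $h'(v)\le h'(u)$, since $H'$ comes from an up-set. Hence $\frac49(1-h'(u))\le1-\mu(H'(u_J))\le2K\gamma$, again by (5) and (B1). This proves (6).

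Let $Y=\{u\in[m]^L:h(u)\ge1-\varepsilon_0\}$. If $\operatorname{agr}(u,v)<t$, then $H(u)$ and $H(v)$ are cross-intersecting, so by Corollary 4,
$$h(u)^\theta+h(v)^\theta\le1.\tag{7}$$
As $\varepsilon_0<1/2$, the code $Y$ is $t$-intersecting. We claim that $|Y|\ge|B_L|$.

Let $u\in B_L$. If $\sigma u\in B_L$, then (6) gives $h(u)\ge1-2\eta$, so $u\in Y$. If $\sigma u\notin B_L$, then (B2) gives $v\in B_L$ with $\operatorname{agr}(\sigma u,v)=\operatorname{agr}(u,\sigma v)<t$. Adding the two corresponding instances of (7) and using (6), we get
$$h(u)^\theta+h(\sigma u)^\theta\le2-h(v)-h(\sigma v)\le1+\eta,\qquad h(u)+h(\sigma u)\ge1-\eta.$$
So $y=\max\{h(u),h(\sigma u)\}$ satisfies $y\ge1/3$ and
$$2\eta\ge y^\theta-y\ge y(1-\theta)\ln(1/y)\ge(1-y)/63.$$
Thus $y\ge1-126\eta\ge1-\varepsilon_0$, and $Y$ contains $u$ or $\sigma u$. We have shown that each orbit of $\sigma$ contains at least as many words of $Y$ as of $B_L$, which proves the claim.

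By Theorem A, the cylinder over $Y$ is an optimal ball. By the definition of $Y$, the code $H$ misses at most a fraction $\varepsilon_0$ of it. So $H$ is close. ∎

## 6. Proof of Theorem 1

Take $\gamma$ from Proposition 8, and let $n_0=\max\{n_1(t,\gamma/2),\,n_1(t,1/2)\}$. This depends only on $t$. Since $1/\gamma=\exp(O(t^2))$, we have $n_0\le\exp\exp(O(t^2))$.

Let $n\ge n_0$, and let $F\subseteq[m]^n$ be $(t-1)$-avoiding with $\mu(F)\ge\alpha$. We show that $F$ is an optimal ball.

Proposition 6 gives $G\subseteq F$ and a set $P$ with $|P|\ge5t$, $\mu(G)\ge(1-\gamma/2)\alpha$ and $\mu(G_{P^c})\le\alpha$. Put
$$H=\{x\in G:\mu(G(x_{P^c}))>1/2\}.$$
A section of density at most $1/2$ misses at least as many words as it contains. Therefore
$$\mu(G\setminus H)\le\mu(G_{P^c})-\mu(G)\le\gamma\alpha/2,$$
and $\mu(H)\ge(1-\gamma)\alpha$.

The code $H$ is $t$-intersecting. To see this, suppose that $x,y\in H$ agree in exactly $t-1-s$ coordinates outside $P$, where $s\ge0$. Identify $[m]$ with $\mathbb Z_m$, and choose $v\in\mathbb Z_m^P$ with exactly $s$ zero entries. The sets $G(x_{P^c})+v$ and $G(y_{P^c})$ both have density above $1/2$, so they meet. This gives two words of $G$ with agreement $t-1$, which is impossible.

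By Proposition 8, $H$ is close, and hence so is $F\supseteq H$. Let $B$ be a corresponding optimal ball. Since $\mu(F)\ge\mu(B)$, Lemma 7 gives
$$\mu(B\setminus F)\le\mu(F\setminus B)\le\tfrac12\,\mu(B\setminus F).$$
Both differences are therefore empty, and $F=B$. ∎
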